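# A one-page proof of the Schoenberg–Rudin–Hiai theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai characterized the functions on $(-\alpha,\alpha)$ whose entrywise action on positive semidefinite matrices of all sizes is positive, monotone or convex. The positive case is the Schoenberg–Rudin theorem. We prove all three characterizations together, with no regularity assumption. The key observation is that the scalar functions $s\mapsto v^{T}f[A+sJ]v$ form a family closed under forward differences. Beyond this, the proof of necessity uses only basic properties of convex functions of one variable and Taylor's formula.

## 1. The theorem

Fix $0<\alpha\le\infty$ and put $I=(-\alpha,\alpha)$. For real symmetric matrices, $A\ge B$ means that $A-B$ is positive semidefinite. Call a real symmetric matrix $A$ of any size *admissible* if $A\ge0$ and all its entries lie in $I$. Write $J$ for the all-ones matrix, and $f[A]=[f(a_{ij})]$.

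Following Hiai [Hi], a function $f:I\to\mathbb R$ is

- *S-positive* if $f[A]\ge0$ for all admissible $A$;
- *S-monotone* if $f[A]\ge f[B]$ for all admissible $A,B$ with $A\ge B$;
- *S-convex* if $f[\lambda A+(1-\lambda)B]\le\lambda f[A]+(1-\lambda)f[B]$ for all admissible $A,B$ with $A\ge B$ and all $\lambda\in[0,1]$.

**Theorem** ([Hi, Theorem 4.1]). *An arbitrary function $f:I\to\mathbb R$ is S-positive, S-monotone or S-convex, respectively, if and only if*

$$f(x)=\sum_{k=0}^\infty c_kx^k\qquad\text{for all }x\in I,$$

*where the coefficients are real and $c_k\ge0$ for all $k\ge0$, all $k\ge1$ or all $k\ge2$, respectively.*

Hiai words the conclusion as "$f$ is analytic and $f^{(k)}(0)\ge0$", and proves it in the form above. The remark at the end of Section 4 shows that the two wordings are equivalent.

## 2. Earlier proofs and what is new

Sufficiency follows from the Schur product theorem, as Pólya and Szegő observed in the positive case. The difficulty is necessity. In the positive case the main known routes are as follows; see the survey [Kh2] for the history.

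| Source | Tools |
|---|---|
| Schoenberg [Sc], for continuous $f$ | Ultraspherical expansions and a limit in the dimension |
| Rudin [Ru], without continuity | Positive definite sequences and measures on the circle |
| Christensen and Ressel [CR] | Choquet theory and identification of extreme points |
| Belton, Guillot, Khare and Putinar [BGKP]; see also [Kh1] | The Horn–Loewner theorem, Bernstein's theorem, and a separate argument to reach $(-\alpha,0]$ |
| Damase and Pascoe [DP] (2026) | Discretization and estimates for Krawtchouk polynomials |

Herz [He] proved the complex version, and FitzGerald, Micchelli and Pinkus [FMP] a multivariable version. Bouthat and Guillot [BG] recently characterized the preservers on $(0,\alpha)$ in each fixed dimension.

The monotone case reduces to the positive case by subtracting $f(0)$. The convex case needs more. Hiai's proof of the full theorem is elementary, but rests on eight preliminary results: Lemma 2.1, Propositions 2.2–2.4 and 3.1, Theorem 3.2(1), and Lemmas 4.2–4.3 of [Hi]. These include a classification of all three classes for $2\times2$ matrices, a reduction to rank-one increments, and a splitting into even and odd parts.

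**What is new.** The contribution is the proof in Section 3. We work with all the functions $s\mapsto v^Tf[A+sJ]v$ at once, and retain only one property of $f$: that these functions are convex. This has three effects.

1. One argument gives differentiability at every point of $I$, whether positive, zero or negative. There is no separate proof of continuity and no mollification.
2. The retained property passes directly from $f$ to $f'$, with no further matrix theory.
3. The same functions give $|f^{(n)}(t)|\le f^{(n)}(a)$ for $|t|\le a$ and $n\ge2$. This controls the Taylor remainder on both sides of the origin.

The proof uses none of the tools in the table and no compactness argument. It also shows that monotonicity and convexity need only be assumed for pairs in which $A-B$ is a multiple of $J$. It does not give the low-rank Toeplitz and Hankel refinements of [Ru] and [BGKP], which are not part of Hiai's theorem.

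**Credit.** The individual devices are old, and I claim only this way of combining them, which to my knowledge has not appeared before. The plan of finding a class closed under differentiation is in [Hi], where it is compared with Hansen's work [Ha]. The block matrix in (D) below is a case of the one in [Hi, Proposition 3.1]. The argument with right derivatives and the comparison of Taylor remainders come from the classical theory of absolutely monotonic functions; see [Be], [Wi, Chapter IV] and [Ap, Chapter 9]. Hiai applies the right-derivative argument to $f|_{(0,\alpha)}$ in his Proposition 2.4. None of the results just mentioned is assumed below.

## 3. Proof of necessity

We use two textbook facts about a real function $\varphi$ on an open interval.

**(C1)** If $\varphi$ is convex, then it is continuous and has finite one-sided derivatives, with $\varphi'_+(u)\le\varphi'_-(s)\le\varphi'_+(s)$ for $u<s$.

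**(C2)** If $\varphi$ is nondecreasing and midpoint convex, then it is convex. (Bisection gives the convexity inequality for dyadic weights. Monotonicity extends it to all weights, by approaching the intermediate point from the right.)

### Profiles

Let $g:I\to\mathbb R$. A *profile* of $g$ is a function

$$\varphi(s)=v^Tg[A+sJ]\,v=\sum_{i,j}v_iv_j\,g(a_{ij}+s),\qquad 0<s<b:=\alpha-\max_{i,j}a_{ij},$$

where $A$ is admissible and $v$ is a real vector. For these $s$ the matrix $A+sJ$ is admissible. We need two observations.

**(D)** *If $\varphi$ is a profile of $g$ on $(0,b)$ and $0<h<b$, then $\Delta_h\varphi(s):=\varphi(s+h)-\varphi(s)$ is a profile of $g$ on $(0,b-h)$.*

Indeed, the matrix

$$\begin{pmatrix}A+hJ&A\\A&A\end{pmatrix}=\begin{pmatrix}hJ&0\\0&0\end{pmatrix}+\begin{pmatrix}A&A\\A&A\end{pmatrix}$$

is admissible, and with the vector $(v,-v)$ it gives the profile $\varphi(s+h)-2\varphi(s)+\varphi(s)$.

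**(E)** *If $|t|\le a<\alpha$, then $\varphi_\pm(s):=g(a+s)\pm g(t+s)$ are profiles of $g$ on $(0,\alpha-a)$.*

Here take $A=\begin{pmatrix}a&t\\t&a\end{pmatrix}$ and $v=(1,\pm1)/\sqrt2$.

Now let $f$ be S-positive, S-monotone or S-convex.

### Step 1. All profiles of $f$ are convex

Note that $A+sJ\ge A+s'J$ when $s\ge s'$. So if $f$ is S-convex, its profiles are convex, and if $f$ is S-monotone, they are nondecreasing. If $f$ is S-positive, they are all nonnegative, and hence nondecreasing by (D).

When all profiles are nondecreasing, (D) gives $\Delta_h\varphi(s)\le\Delta_h\varphi(s+h)$ for $0<s<s+2h<b$. Thus each profile $\varphi$ is midpoint convex, and so convex by (C2).

### Step 2. If all profiles of a function $g$ are convex, then $g$ is differentiable on $I$ and all profiles of $g'$ are convex

Let $\varphi$ be a profile of $g$. By (D), its right derivative

$$\varphi'_+=\lim_{h\downarrow0}\frac{\Delta_h\varphi}{h}$$

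is a pointwise limit of convex functions whose domains increase to $(0,b)$. It is therefore convex, and hence continuous. Letting $u\uparrow s$ in (C1) shows that the left and right derivatives agree. So every profile is differentiable and has a convex derivative.

Given $x\in I$, choose $s>0$ with $|x|+2s<\alpha$, and put $t=x-s$ and $a=|t|$. Then $0<s<\alpha-a$. By (E), $g(t+\cdot)$ is half the difference of two profiles, so it is differentiable at $s$. That is, $g$ is differentiable at $x$. The profiles of $g'$ are the derivatives of the profiles of $g$, and we have just seen that these are convex.

### Step 3. The Taylor series of $f$ converges to $f$ on $I$

By Steps 1 and 2 and induction, $f\in C^\infty(I)$ and all profiles of all its derivatives are convex. For $n\ge2$, a profile of $f^{(n)}$ is the second derivative of a convex profile of $f^{(n-2)}$, so it is nonnegative. Applying (E) to $g=f^{(n)}$ and letting $s\downarrow0$ gives

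$$|f^{(n)}(t)|\le f^{(n)}(a)\qquad(|t|\le a<\alpha,\ n\ge2).\tag{1}$$

Put $c_k=f^{(k)}(0)/k!$. By (1), $c_k\ge0$ for $k\ge2$. Taylor's formula reads

$$R_n(x):=f(x)-\sum_{k<n}c_kx^k=\frac{x^n}{(n-1)!}\int_0^1(1-u)^{n-1}f^{(n)}(ux)\,du .$$

Let $|x|<r<\alpha$ and $n\ge2$. By (1), $|f^{(n)}(ux)|\le f^{(n)}(ur)$ for $0\le u\le1$. Also $R_n(r)\le R_2(r)$, because $c_k\ge0$ for $k\ge2$. Hence

$$|R_n(x)|\le\Big(\frac{|x|}{r}\Big)^nR_n(r)\le\Big(\frac{|x|}{r}\Big)^nR_2(r)\longrightarrow0\qquad(n\to\infty).$$

Thus $f(x)=\sum_kc_kx^k$ throughout $I$.

Finally, if $f$ is S-monotone or S-positive, then the profile $f|_{(0,\alpha)}$, given by $A=(0)$ and $v=1$, is nondecreasing by Step 1. So $c_1\ge0$. If $f$ is S-positive, then also $c_0=f(0)\ge0$. ∎

## 4. Proof of sufficiency

This direction is standard. The entrywise product $X\circ Y$ of positive semidefinite matrices is positive semidefinite (Schur): if $X=\sum_i x_ix_i^T$ and $Y=\sum_j y_jy_j^T$, then

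$$X\circ Y=\sum_{i,j}(x_i\circ y_j)(x_i\circ y_j)^T.$$

Let $f(x)=\sum_k c_kx^k$ on $I$. Take admissible matrices $A\ge B$ and a real vector $v$, and put $C=A-B$. Write $X^{\circ k}$ for the entrywise power, with $X^{\circ0}=J$. The polynomial

$$p_k(\lambda)=v^T(B+\lambda C)^{\circ k}v=\sum_{j=0}^k\binom kj\lambda^j\,v^T\big(B^{\circ(k-j)}\circ C^{\circ j}\big)v$$

has nonnegative coefficients. It is therefore nonnegative, nondecreasing and convex on $[0,1]$. Moreover, $p_0$ is constant and $p_1$ is affine. Hence

$$v^Tf[\lambda A+(1-\lambda)B]\,v=\sum_{k\ge0}c_kp_k(\lambda)$$

is convex in $\lambda\in[0,1]$ if $c_k\ge0$ for all $k\ge2$. It is nondecreasing if also $c_1\ge0$, and nonnegative if in addition $c_0\ge0$. As $A$, $B$ and $v$ are arbitrary, $f$ is respectively S-convex, S-monotone and S-positive. ∎

**Remark (the word "analytic").** Suppose only that $f$ is real analytic on $I$, with $c_k=f^{(k)}(0)/k!\ge0$ for $k\ge2$. Then its Maclaurin series represents it on all of $I$, by the following classical argument of Pringsheim.

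Subtracting $c_0+c_1x$, we may assume that all $c_k\ge0$. Let $\rho>0$ be the radius of convergence. By the identity theorem, the series equals $f$ for $|x|<\min(\rho,\alpha)$. Suppose $\rho<\alpha$. Monotone convergence as $x\uparrow\rho$ gives

$$\frac{f^{(j)}(\rho)}{j!}=\sum_{k\ge j}\binom kjc_k\rho^{k-j}.$$

Expanding $f$ at $\rho$ and rearranging nonnegative terms, we get $\sum_kc_k(\rho+\varepsilon)^k=f(\rho+\varepsilon)<\infty$ for small $\varepsilon>0$. This contradicts the definition of $\rho$. So the theorem holds under either reading of "analytic".
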